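\documentclass[onecolumn,aps,prd,nofootinbib,amsmath,amssymb,notitlepage]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sh}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Linear response of a black hole shadow to gravitational waves and a gauge-invariant constraint from M87*}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Event Horizon Telescope images invite the question of how a gravitational wave changes a black hole shadow. For a special polar perturbation of the Schwarzschild metric, the shadow radius of M87* has been used to infer an amplitude bound of order $10^{-10}$ [arXiv:2303.01698]. We show that this perturbation is a coordinate transformation and that the term responsible for the bound cancels. We then solve the problem for general perturbations. For any small time-dependent perturbation of a subextremal Kerr black hole, we prove that the shadow edge is a Lipschitz curve and express its first-order displacement as one convergent integral along the unperturbed critical ray. No symmetry, separability or slow variation of the perturbation is assumed. For a Schwarzschild black hole the noncircular part of the result is gauge invariant, and we obtain it for vacuum waves of every multipole, parity and frequency $\sigma$, seen from any direction. For $M\sigma\ll1$ the integral is evaluated in closed form through next-to-leading order. An incident quadrupolar wave of strain amplitude $3\epsilon\sin^2\theta/r$ produces an ellipticity of amplitude $2\epsilon\sigma\sin^2\theta_{\rm o}$, which exceeds the perturbation at the photon sphere by a factor of order $(M\sigma)^{-2}$. In the nonrotating model, the measured ellipticity of M87* gives $|\epsilon\sigma\cos\Theta|\lesssim0.07$ for an equatorial observer, where $\Theta$ is the phase of the wave at the time of observation.
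\end{abstract}

\maketitle

\section{Introduction}\label{intr}

Gravitational waves and black holes are both now observed directly. Interferometers record the radiation of merging binaries \cite{LIGO}, and the Event Horizon Telescope (EHT) has resolved M87* and Sgr~A* \cite{EHT}. The geometric feature behind these images is the shadow, whose edge is drawn by light that has lingered near unstable photon orbits \cite{Synge,Bardeen}. A gravitational wave disturbs these orbits and also the light that leaves them, so it should leave a mark on the edge.

One line of work on this question uses a particular solution of the linearized Einstein equations found by Xanthopoulos \cite{Xan}. Letelier and Vieira studied timelike orbits in it \cite{LV}. Wang, Chen and Jing traced light rays numerically and reported an oscillating shadow with a fractal edge \cite{WCJ}. Pantig \cite{Pantig23} evaluated an equatorial shadow radius on slices of constant time, compared it with M87*, and found that the amplitude $\epsilon$ must be of order $10^{-10}M$ at the frequency $\sigma=0.2/M$.

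Other perturbations have been treated in several ways. Lensing by boson clouds and by a ringing Kerr black hole has been computed numerically \cite{Chen,Zhong}, and the rotation of polarization during ringdown has been derived \cite{Huang}. The closest analytic results on the edge are Refs.~\cite{Pantig25,Lobos}, which treat it as an instantaneous separatrix set by the perturbed effective potential at the photon sphere. The full time dependence has been followed for spherical accretion \cite{Koga}. For stationary deformations of Kerr there are analytic expansions within special families of metrics \cite{KG,Yan}, while ray tracing is used when separability is not assumed \cite{AMP}. It is also known that the edge is a section of an unstable manifold in phase space \cite{GW}, and that trapping in Kerr is normally hyperbolic and therefore survives perturbations \cite{WZ,Dyatlov,Hintz,Xue}.

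In this paper we compute the displacement of that manifold and turn it into an observable. The main result, Eq.~\eqref{main}, gives the edge to first order for an arbitrary time-dependent perturbation of Kerr, with a remainder that is uniform in time. To our knowledge no such formula has been given. It shows that the bound of Ref.~\cite{Pantig23} does not hold, and it supplies the replacement: the gauge-invariant response \eqref{allfreq} to a physical wave, its closed form \eqref{closed}, and the constraint \eqref{bound}.

Sect.~\ref{sec2} separates the Xanthopoulos solution from the perturbations that carry radiation. Sect.~\ref{sec3} analyzes the null geodesics and proves the general formula. Sect.~\ref{sec4} applies it to the Schwarzschild shadow and to M87*, and Sect.~\ref{conc} concludes. We set $G=c=1$ and use the signature $(-,+,+,+)$.

\section{Schwarzschild black hole under gauge and radiative perturbations}\label{sec2}

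Let $f=N^2=1-2M/r$, and let $\Omega_{AB}$ and $D_A$ be the metric and covariant derivative of the unit sphere. A prime on a radial function denotes $d/dr$. The quantum correction considered in Ref.~\cite{Pantig23} replaces $M$ by another constant, so it needs no separate treatment. With $\Pi=P_l(\cos\theta)\cos\sigma t$, the metric of Refs.~\cite{LV,WCJ,Pantig23} is $g+\epsilon h$, where
\begin{equation}\label{xan}
h_{tt}=-fX\Pi,\qquad h_{rr}=f^{-1}Y\Pi,\qquad h_{AB}=r^2\left(Z\,\Omega_{AB}+WD_AD_B\right)\Pi,
\end{equation}
\begin{equation}
X=\frac{M(r-3M)-\sigma^2r^4}{Nr^3},\qquad Y=\frac{3MN}{r^2},\qquad Z=\frac{N(r-3M)}{r^2},\qquad W=\frac Nr .
\end{equation}
The Zerilli function quoted in Ref.~\cite{WCJ} is proportional to $3MW/r-Y$, which vanishes identically. One therefore expects a gauge mode, and its generator is
\begin{equation}\label{xi}
\xi^t=\frac{r}{2N}\,\partial_t\Pi,\qquad \xi^r=\frac{rZ}{2}\,\Pi,\qquad \xi^A=\frac W2\,D^A\Pi .
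\end{equation}
Indeed, using $W'=-(r-3M)/(Nr^3)$ and $(r/N)'=(r-3M)/(rN^3)$, we find
\begin{align}
(\Lie_\xi g)_{tt}&=-f'\xi^r-2f\partial_t\xi^t=h_{tt}, &
(\Lie_\xi g)_{tr}&=-f\partial_r\xi^t+f^{-1}\partial_t\xi^r=0,\nonumber\\
(\Lie_\xi g)_{rr}&=2N^{-1}\partial_r(\xi^r/N)=h_{rr}, &
(\Lie_\xi g)_{tA}&=-fD_A\xi^t+\tfrac12r^2WD_A\partial_t\Pi=0,\nonumber\\
(\Lie_\xi g)_{AB}&=2r\xi^r\Omega_{AB}+r^2WD_AD_B\Pi=h_{AB}, &
(\Lie_\xi g)_{rA}&=f^{-1}D_A\xi^r+\tfrac12r^2W'D_A\Pi=0 .
\end{align}
Hence, for every $l$ and $\sigma$, the metric $g+\epsilon h$ is the Schwarzschild metric up to $O(\epsilon^2)$, with Schwarzschild coordinates $x^\mu+\epsilon\xi^\mu$.

To describe an actual wave with $l\ge2$ and $\sigma>0$, let $r_*$ be the tortoise coordinate and consider the Regge--Wheeler equation
\begin{equation}\label{RW}
\partial_{r_*}^2\Psi+(\sigma^2-V)\Psi=0,\qquad V=f\left[\frac{l(l+1)}{r^2}-\frac{6M}{r^3}\right].
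\end{equation}
We take the solution with $\Psi\sim e^{-i\sigma r_*}+\mathcal Re^{i\sigma r_*}$ at infinity and $\Psi\sim\mathcal Te^{-i\sigma r_*}$ at the horizon, so that $|\mathcal R|^2+|\mathcal T|^2=1$. Put $\kappa=(l-1)(l+2)$ and $c_l=\kappa(\kappa+2)-12iM\sigma$. The Chandrasekhar transformation \cite{Chandra,PS}
\begin{equation}\label{Phi}
\Phi=\frac{e^{-i\sigma r_*}}{c_l}\left[r^3V\Psi+2r\left(r-3M+i\sigma r^2\right)(\partial_{r_*}+i\sigma)\Psi\right]
\end{equation}
gives a solution of the spin $-2$ Teukolsky equation in the retarded time $u=t-r_*$,
\begin{equation}\label{teuk}
r^2f\Phi''+2\left(i\sigma r^2-r+M\right)\Phi'-(6i\sigma r+\kappa)\Phi=0 .
\end{equation}
Let $T_{AB}$ be any complex combination of the polar and axial trace-free tensor harmonics of degree $l$. Metric reconstruction in radiation gauge \cite{CCK} then gives a vacuum perturbation. In the coordinates $(u,r,x^A)$ it has $h_{r\mu}=0$, and its other components are the real parts of
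\begin{equation}\label{wave}
h_{uu}=\frac{\Phi}{r^2}D^AD^BT_{AB}\,e^{-i\sigma u},\qquad
h_{uA}=r^2\Big(\frac{\Phi}{r^2}\Big)'D^BT_{AB}\,e^{-i\sigma u},\qquad
h_{AB}=r^2H\,T_{AB}\,e^{-i\sigma u},
\end{equation}
where $H=r^2(\Phi'/r^2)'$. Inserting the large-$r$ series of $\Psi$ in Eq.~\eqref{Phi} gives
\begin{equation}\label{asym}
\Phi\sim\left(\Phi_3r^3+\Phi_2r^2+\cdots\right)-\frac{e^{-2i\sigma r_*}}{4\sigma^2r}\left(1+\cdots\right),\qquad
\Phi_3=-\frac{4\sigma^2\mathcal R}{c_l},\qquad \Phi_2=\frac{i\kappa}{2\sigma}\Phi_3 .
\end{equation}
The last relation is the coefficient of $r^3$ in Eq.~\eqref{teuk}. The incident part of $\epsilon h$ is thus the transverse-traceless strain $\epsilon\re[T_{AB}e^{-i\sigma(t+r_*)}]/r$. As in Eq.~\eqref{xan}, $\epsilon$ is a length, but it now has an invariant meaning.

We shall need bounds on $\Phi$ as $M\sigma\to0$ at fixed $l$. In the variable $z=\sigma r$, the coefficients of Eqs.~\eqref{RW} and \eqref{teuk} are regular at $M\sigma=0$ on any interval $z\ge z_0>0$. The asymptotic series and their derivatives are therefore uniform there. Since $|\mathcal R|\le1$, it follows that $\Psi=O(1)$ for $z\ge z_0$ and
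\begin{equation}\label{far}
H=-2\Phi_2+O(1/r),\qquad \Phi'/r^2=3\Phi_3+O(\sigma/r),\qquad \Phi=O(\sigma^2r^3)\qquad(r\ge1/\sigma).
\end{equation}
At $r=3M$, the value and derivative of $\Psi/\mathcal T$ tend to those of the static solution $\Psi_0$ that equals $1$ on the horizon. Because $V>0$, this solution is positive and increasing, and it grows as $(r/M)^{l+1}$. A second static solution decays as $r^{-l}$. Treating $\sigma^2\Psi$ as a source gives a Volterra equation with kernel $O(\sigma^2r^{l+1}\rho^{-l})$ for $3M\le\rho\le r$. Its iteration yields $\Psi/\mathcal T=\Psi_0[1+o(1)+O(z^2)]$ for $z\le1$, with the corresponding bound on the derivative. Evaluating this at a small fixed $z_0$ shows that $\mathcal T=O((M\sigma)^{l+1})$, and hence $|\Psi|+r|\Psi'|=O(z^{l+1})$. Eqs.~\eqref{RW} and \eqref{Phi} then give, for each fixed $j$,
\begin{equation}\label{near}
\partial_r^j\Phi=O\!\left(\sigma^{l+1}r^{l+2-j}\right)=O\!\left(\sigma^3r^{4-j}\right)\qquad(3M\le r\le1/\sigma).
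\end{equation}
The bound on $\mathcal T$ also fixes $|\mathcal R|$, and with $\kappa+2=l(l+1)$ we obtain
\begin{equation}\label{modPhi}
|\Phi_2|=\frac{2\sigma}{l(l+1)}\left[1+O(M^2\sigma^2)\right].
\end{equation}

\section{Null geodesics at the edge of the shadow}\label{sec3}

In this section the background is Kerr with $|a|<M$, in Boyer--Lindquist coordinates, and $h$ is arbitrary. Let $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2$, $E=-p_t$ and $L_z=p_\phi$. In the Mino time $\tau$, null geodesics are generated by the Hamiltonian $\mathcal G/2$ on the surface $\mathcal G=0$, where
\begin{equation}
\mathcal G=\Sigma g^{\mu\nu}p_\mu p_\nu=\Delta p_r^2-U+\mathcal C,\qquad
U=\frac{[(r^2+a^2)E-aL_z]^2}{\Delta},\qquad
\mathcal C=p_\theta^2+\frac{(L_z-aE\sin^2\theta)^2}{\sin^2\theta}.
\end{equation}
We use three known properties of this flow, proved for all $|a|<M$ in Sects.~3.1--3.2 of Ref.~\cite{Dyatlov}.
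\begin{itemize}
\item[(i)] The trapped set is compact up to time translation and rescaling of $p$, and $E>0$ on it. For $(E,L_z)$ near the values taken there, $U$ has a single critical point outside the horizon, a nondegenerate minimum $\tilde U(E,L_z)$ at $r=\tilde r(L_z/E)$.
\item[(ii)] Radial turning points are nondegenerate maxima of $r$ near the horizon and nondegenerate minima at large $r$.
\item[(iii)] The derivative of the flow restricted to the trapped set grows more slowly than any exponential.
\end{itemize}
Following the same reference, we factorize the radial motion by means of the smooth functions
\begin{equation}\label{defs}
k=\sgn(r-\tilde r)\sqrt{\frac{U-\tilde U}{\Delta}},\qquad v=\Delta k,\qquad \chi=p_r-k,\qquad J=\mathcal C-\tilde U,
\end{equation}
which satisfy
\begin{equation}\label{factor}
\mathcal G=2v\chi+\Delta\chi^2+J,\qquad \{\chi,J\}=0 .
\end{equation}
The rays trapped in the past form the manifold $\Gamma=\{\chi=J=0\}$, on which $dr/d\tau=v$. We call them critical rays.

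Fix radii $r_1<r_2$ in the two regions of property (ii), and place the observer at $r_{\rm o}<r_2$, outside all trapped orbits. A ray traced backward from the observer is \emph{dark} if it leaves the shell $r_1\le r\le r_2$ through $r_1$, and \emph{bright} if it leaves through $r_2$. It is an \emph{edge ray} if it never leaves. This is the usual ray-tracing definition of the shadow. We assume that the metric in the shell is $g+\epsilon h+\epsilon^2h^{(2)}_\epsilon$, where $h$ and $h^{(2)}_\epsilon$ are bounded with two derivatives, uniformly in $t$ and $\epsilon$. No field equation is imposed. The Hamiltonian becomes
\begin{equation}\label{pert}
\tfrac12\left(\mathcal G-\epsilon w\right)+O(\epsilon^2),\qquad w=\Sigma\,h^{\mu\nu}p_\mu p_\nu .
\end{equation}
Property (ii) persists for small $\epsilon$. Rays therefore leave the shell transversally, and the dark and bright sets are open. We locate the edge with the standard cone argument of invariant manifold theory \cite{HPS,Eldering}, followed by a one-sided version of Melnikov's integral \cite{Melnikov}.

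First we choose coordinates near $\Gamma$. The function $v^2$ is a quartic in $r$ with no cubic term and a double root at $\tilde r$, so
\begin{equation}
v=E\,(r-\tilde r)\sqrt{r^2+2\tilde rr+c}
\end{equation}
with $c$ independent of $r$. The radicand is positive at $\tilde r$ by (i), and it increases with $r$. Hence, for a small $d>0$, we have $\nu:=\partial_rv/E\ge\nu_0>0$ on the part $\Gamma'$ of $\Gamma$ where $\tilde r-d\le r\le r_{\rm o}+d$. The gradients of $\chi$ and $J$ with respect to $p$ are independent on $\Gamma$, because $\partial\chi/\partial p_r=1$, while $J$ does not involve $(r,p_r)$ and $\partial_pJ=\partial_p\mathcal G\ne0$ on the trapped set. The perturbed null directions near $\Gamma'$ can thus be labelled by $x=\chi/E$ and a direction $y\in\Gamma'$ at the same spacetime point. The null condition fixes $J/E^2=O(|x|+|\epsilon|)$.

Let $s$ run backward along the ray, with $ds=-E\,d\tau$. Eqs.~\eqref{factor} and \eqref{pert} give $d\chi/d\tau=-\chi\,\partial_rv-\frac12\Delta'\chi^2+\frac\epsilon2\{w,\chi\}+O(\epsilon^2)$ and $dE/d\tau=O(\epsilon)$. Therefore
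\begin{equation}\label{system}
\frac{dx}{ds}=\nu(y)\,x-\epsilon F(y)+O(x^2+\epsilon^2),\qquad
\frac{dy}{ds}=\mathcal V(y)+O(|x|+|\epsilon|),
\end{equation}
where $F=\frac12\{w,\chi\}$ at $E=1$ and $\mathcal V$ generates the unperturbed backward flow on $\Gamma'$. All constants are uniform in $t$, since the background is stationary.

We next show that edge rays stay close to $\Gamma$. Consider the tube $|x|\le\delta$ over $\Gamma'$, with $\delta$ small and fixed. The backward flow enters it through both radial ends. By Eq.~\eqref{system}, there is a constant $C$ such that a ray with $|x|>C|\epsilon|$ moves monotonically to $|x|=\delta$. An unperturbed ray with $x=\delta$ keeps $\chi>0$ and must leave the shell. It cannot do so at $r_2$, where this would require $p_r\le0$ although $p_r>k(r_2)>0$. It is therefore dark. In the same way, $k(r_1)<0$ shows that a ray with $x=-\delta$ is bright. These initial data are compact up to time translation, so their fates are unchanged for small $\epsilon$. The same holds for the directions at the observer that lie outside the tube. Every edge ray thus obeys
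\begin{equation}\label{apriori}
|x(s)|\le C|\epsilon|\qquad\text{for all }s\ge0 .
\end{equation}

To compare nearby rays we need the growth rate of the flow on $\Gamma'$. This flow is the composition of the commuting flows of $J/2$ and $(\mathcal G-J)/2$. The first fixes $(r,p_r)$ and moves the other variables exactly as on the trapped set, so its derivative is subexponential by (iii). The second contracts $r-\tilde r$ exponentially and shifts $t$ and $\phi$ at rates that vanish at $r=\tilde r$, so its derivative is bounded. We can therefore fix $s_0$ such that $\Lambda=e^{\nu_0s_0/2}\ge4$ and the time-$s_0$ map of $\Gamma'$ has derivative of norm at most $\Lambda/2$. The unperturbed time-$s_0$ map preserves $x=0$ and stretches $x$ there by at least $\Lambda^2$, and the perturbed map differs from it by $O(\epsilon)$ in $C^1$. For two nearby rays obeying Eq.~\eqref{apriori}, the separations $d_x$ and $d_y$ consequently become, after one step,
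\begin{equation}\label{cone}
\hat d_x\ge\tfrac12\Lambda^2d_x-O(\epsilon)\,d_y,\qquad \hat d_y\le\Lambda d_y+Bd_x,
\end{equation}
with a constant $B>0$.

Suppose that two distinct edge rays had $d_y\le Bd_x$. Then Eq.~\eqref{cone} gives $\hat d_x\ge(\Lambda+1)d_x$ and $\hat d_y\le B\hat d_x$. By Eq.~\eqref{apriori} the rays are still $O(\epsilon)$ apart, so the step can be repeated indefinitely. Then $d_x$ grows without bound, which contradicts Eq.~\eqref{apriori}. Distinct edge rays thus have $d_x<d_y/B$. On the other hand, each segment $y=\text{const}$ of the observer's sky has one dark end and one bright end, so by connectedness it contains an edge ray. We conclude that, for small $\epsilon$ and at all times, \emph{the edge is a Lipschitz graph $x(y)$ over the Kerr critical curve}. In particular it has no fractal structure.

It remains to compute the graph. Let $(x(s),y(s))$ be an edge ray, and let $y_0(s)$ be the unperturbed critical ray with $y_0(0)=y(0)$. The distances $d_j$ between $y$ and $y_0$ at $s=js_0$ satisfy $d_{j+1}\le\Lambda d_j+O(\epsilon)$, so the distance at time $s$ is $O(\epsilon e^{\nu_0s/2})$. With Eq.~\eqref{apriori}, the first of Eqs.~\eqref{system} becomes
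\begin{equation}
\frac{dx}{ds}=\nu(y_0)\,x-\epsilon F(y_0)+O\!\left(\epsilon^2e^{\nu_0s/2}\right).
\end{equation}
Set $E=1$ at the observer. Since $dr/ds=-v$ along $y_0$, the integrating factor is $\exp(-\int_0^s\nu)=v(s)/v_{\rm o}\le e^{-\nu_0s}$. It makes the remainder integrable, and it removes the boundary term at $s=\infty$ because $x$ is bounded. Thus
\begin{equation}
x(0)=\frac{\epsilon}{2v_{\rm o}}\int_{\tilde r}^{r_{\rm o}}\{w,\chi\}\,dr+O(\epsilon^2).
\end{equation}
The null condition at the observer reads $2v_{\rm o}x+J=\epsilon w_{\rm o}+O(\epsilon^2)$. The Kerr edge $J=0$ is therefore replaced by
\begin{equation}\label{main}
\boxed{\;J=\epsilon\left[w_{\rm o}-\int_{\tilde r}^{r_{\rm o}}\left(\frac{\partial w}{\partial r}+\frac{\partial k}{\partial r}\frac{\partial w}{\partial p_r}+\frac{\partial k}{\partial E}\frac{\partial w}{\partial t}-\frac{\partial k}{\partial L_z}\frac{\partial w}{\partial\phi}\right)dr\right]+O(\epsilon^2).\;}
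\end{equation}
The integrand is $\{w,\chi\}$ written out. It is bounded, and it is evaluated on the unperturbed critical ray that reaches the observer. The remainder is uniform in the time of observation and in the position along the edge.

On $\Gamma$ we have $dw/d\tau=v\{w,\chi\}+\frac12\{w,J\}$. Integrating this identity gives the equivalent form
\begin{equation}\label{main2}
J=\epsilon\lim_{\tau_1\to-\infty}\left[w(\tau_1)+\frac12\int_{\tau_1}^{\tau_{\rm o}}\{w,J\}\,d\tau\right]+O(\epsilon^2).
\end{equation}
As a check, a change of mass has $w=-\partial_M\mathcal G$ and $\{w,J\}=0$. Eq.~\eqref{main2} then gives $\mathcal C=\tilde U+\epsilon\,\partial_M\tilde U$, which is the edge for the mass $M+\epsilon$.

Finally, let $\bar e_{(a)}$ be an orthonormal tetrad of $g$ at the observer. Then $\bar e_{(a)}^\mu-\frac\epsilon2h^\mu{}_\nu\bar e^\nu_{(a)}$ is orthonormal in the perturbed metric to first order. The components of $p$ in it equal the components in $\bar e_{(a)}$ of
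\begin{equation}\label{pbar}
\bar p_\mu=p_\mu-\tfrac\epsilon2h_{\mu\nu}p^\nu .
\end{equation}
The position of the edge on the sky follows by applying the usual Kerr formulas \cite{Bardeen} to $\bar p$.

\section{Constraints on $\epsilon$ through the shape of the shadow}\label{sec4}

We now set $a=0$ and $b=3\sqrt3M$. Then $J=L^2-b^2E^2$, where $L$ is the total angular momentum. A static observer sees a circle of angular radius $\alpha_0$, with $\sin\alpha_0=bN(r_{\rm o})/r_{\rm o}$. A critical ray arrives with its transverse velocity along a unit vector $e^A$ on the sphere. We label the edge by the angle $\varphi$ between $e^A$ and $\partial_\theta$, and write
\begin{equation}
\sin\alpha_{\rm sh}=\sin\alpha_0\left[1+\epsilon\,\Sh(\varphi,t_{\rm o})+O(\epsilon^2)\right].
\end{equation}
Let $\psi$ be the angle in the orbital plane of the ray, $\lambda$ its affine parameter, and $K=\partial_\psi+b\,\partial_t$ the associated helical Killing vector. On the ray, $d\tau=d\lambda/r^2$ and $\{w,J\}=2br^2(\Lie_Kh)(p,p)$. Eq.~\eqref{pbar} gives $2b^2\epsilon\Sh=J(\bar p)=J(p)-\epsilon b\,h(K,p)$ to first order. Eq.~\eqref{main2} therefore becomes
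\begin{equation}\label{schw}
\Sh=\lim_{\lambda_1\to-\infty}\left[\frac16\,h(p,p)\Big|_{\lambda_1}+\frac1{2b}\int_{\lambda_1}^{\lambda_{\rm o}}(\Lie_Kh)(p,p)\,d\lambda\right]-\frac1{2b}\,h(K,p)\Big|_{\rm o}.
\end{equation}
The first term is the shift of the effective potential at the photon sphere, on which instantaneous treatments are based. The integral is the change of $L-bE$ as the photon travels to the observer.

Expand $\Sh$ in harmonics $e^{in\varphi}$. By linearity, a change of gauge adds the response to some $\Lie_\xi g$. That response describes the Schwarzschild shadow seen by a displaced, boosted and rotated observer. This shadow is a circle, because aberration maps circles to circles \cite{Penrose}, and a circle close to the original one has only $n=0,\pm1$ at first order. Hence \emph{the harmonics with $|n|\ge2$ are gauge invariant}, and they are unaffected by $O(\epsilon)$ changes in the observer's position and velocity. We write $\doteq$ for equality of these harmonics. The radius, which is the harmonic $n=0$, has a meaning only once the observer's motion is specified.

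Consider first the Xanthopoulos solution. By Sect.~\ref{sec2} it has $\Sh\doteq0$. An observer at fixed coordinates is at the Schwarzschild radius $r_{\rm o}+\epsilon\xi^r$ and has the radial velocity $\epsilon\,\partial_t\xi^r/f$. The displacement and the aberration give
\begin{equation}\label{radius}
\Sh_{n=0}=\frac{r-3M}{2rN}\left[\cos\alpha_0\,\partial_t\Pi-\frac{r-3M}{r^2}\,\Pi\right]_{\rm o}
\;\longrightarrow\;-\frac\sigma2P_l(\cos\theta_{\rm o})\sin\sigma t_{\rm o}\qquad(r_{\rm o}\to\infty).
\end{equation}
This provides an independent test of Eq.~\eqref{schw}. For $h=\Lie_\xi g$ we have $h(p,p)=2\,d(\xi\cdot p)/d\lambda$ and $(\Lie_Kh)(p,p)=2\,d([K,\xi]\cdot p)/d\lambda$. Since $p\to3K/b$ at the photon sphere, the terms at $\lambda_1$ cancel, leaving $b\Sh=[K,\xi]\cdot p-\frac12h(K,p)$ at the observer. On inserting Eq.~\eqref{xi}, the terms in $\partial_\psi^2\Pi$ cancel, those in $\partial_\psi\Pi$ have $n=\pm1$, and the rest is Eq.~\eqref{radius}. The photon-sphere term alone would fail this test, since it contains the quadrupole $\frac12W(3M)\,\partial_\psi^2\Pi$.

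We can now locate the origin of the bound in Ref.~\cite{Pantig23}. There the value of $L/E$ at the photon sphere is multiplied by $r_{\rm o}\sqrt{-g_{tt}/g_{\phi\phi}}$, evaluated in the perturbed metric at the observer. At large $r_{\rm o}$ this factor is $1-\frac12\epsilon\sigma^2r_{\rm o}\Pi$ to first order. For M87*, $r_{\rm o}=5.4\times10^{10}M$. With $l=2$, $\theta_{\rm o}=\pi/2$ and $M\sigma=0.2$, the allowed deviation of $17\%$ is reached at $\epsilon\simeq3\times10^{-10}M$, in agreement with that paper. However, $E$ is not conserved. It equals the conserved Schwarzschild energy times $1+\epsilon\,\partial_t\xi^t+\cdots\simeq1-\frac12\epsilon\sigma^2r\Pi$, so the change of $L/E$ along the ray cancels the factor. At that value of $\epsilon$, the first-order change \eqref{radius} is below $2\times10^{-11}$, and it reflects only the motion of the observer. Likewise, the noncircular features in Ref.~\cite{WCJ}, obtained mostly at $\epsilon\sigma^2r_{\rm o}\simeq0.6$, cannot be first-order effects, and first order is the accuracy to which the metric solves the field equations.

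We turn to the physical wave \eqref{wave}. With a dot for $d/d\lambda$, the critical ray obeys
\begin{equation}\label{ray}
\dot r=\Big(1-\frac{3M}r\Big)\sqrt{1+\frac{6M}r},\qquad \dot\psi=\frac b{r^2},\qquad \dot u=\eta\,\dot\psi,\qquad \eta=\frac b{1+\dot r}.
\end{equation}
Along its great circle, with unit tangent $e^A$, define $T_2=e^Ae^BT_{AB}$, $T_1=e^AD^BT_{AB}$ and $T_0=D^AD^BT_{AB}$. These are trigonometric polynomials in $\psi$. We have $h(p,p)=\re Q[T]$, where
\begin{equation}\label{Q}
Q[T]=\frac{b^2}{r^2}\,e^{-i\sigma u}\left[H\,T_2+2\eta\Big(\frac\Phi{r^2}\Big)'T_1+\frac{\eta^2\Phi}{r^4}\,T_0\right],
\end{equation}
and $\Lie_K$ acts by replacing each $T_j$ with $(\partial_\psi-i\sigma b)T_j$. At the observer, $T_j$ contains only the harmonics $n=\pm j$, so only the $T_2$ part of $h(K,p)$ affects the shape. Eq.~\eqref{schw} gives
\begin{equation}\label{allfreq}
\Sh\doteq\re\left\{\lim_{\lambda_1\to-\infty}\left[\frac16Q[T]\Big|_{\lambda_1}+\frac1{2b}\int_{\lambda_1}^{\lambda_{\rm o}}Q[(\partial_\psi-i\sigma b)T]\,d\lambda\right]-\frac12\,e^{-i\sigma u}H\,T_2\Big|_{\rm o}\right\}.
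\end{equation}
This holds for every multipole, parity, frequency and viewing direction. The integrand is $O(r^{-2})$, so the result has a finite limit as $r_{\rm o}\to\infty$ at fixed $u_{\rm o}$. Moreover, the $r_{\rm o}$ derivative of the square bracket at fixed $u_{\rm o}$ is $O(r_{\rm o}^{-2})$, whereas $H'=-2i\sigma e^{-2i\sigma r_*}/r+O(r^{-2})$. The two parts cannot cancel identically, so every nonzero wave \eqref{wave} makes the shadow noncircular for some observers.

For $M\sigma\ll1$ and $r_{\rm o}\ge1/\sigma$ the integral can be done. Split the ray at $r=4M$. The inner part, together with the term at $\lambda_1$, is $1/(2b^2)$ times the bracket in Eq.~\eqref{main} with upper limit $4M$. By Eq.~\eqref{near} it is $O(M^2\sigma^3)$. On the outer part, Eq.~\eqref{ray} gives $\dot r=1+O(M^2/r^2)$, $\psi-\psi_{\rm o}=O(M/r)$ and $u-u_{\rm o}=O(M^2/r)$. The outer integral is therefore
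\begin{equation}\label{outer}
\frac b2\,e^{-i\sigma u_{\rm o}}\,\partial_\psi T_2\Big|_{\rm o}\int_{4M}^{r_{\rm o}}\frac H{r^2}\,dr
+O\!\left(\int_{4M}^{r_{\rm o}}\frac M{r^2}\left[\Big(\frac Mr+M\sigma\Big)|H|+M\Big|\Big(\frac\Phi{r^2}\Big)'\Big|+\frac{M^2|\Phi|}{r^4}\right]dr\right).
\end{equation}
The error integrand is $O(M^2\sigma^3/r)$ for $r\le1/\sigma$ by Eq.~\eqref{near}, and $O(M^2\sigma^2/r^2)$ for $r\ge1/\sigma$ by Eq.~\eqref{far}. The error is thus $O(M^2\sigma^3|\ln M\sigma|)$. The main integrand is the total derivative $(\Phi'/r^2)'$, whose integral is $3\Phi_3+O(\sigma/r_{\rm o}+M\sigma^3)$. The last term of Eq.~\eqref{allfreq} is $\Phi_2T_2e^{-i\sigma u_{\rm o}}+O(1/r_{\rm o})$. Using Eqs.~\eqref{asym} and \eqref{modPhi}, and writing $\Theta=\sigma u_{\rm o}-\arg\Phi_2$, we arrive at
\begin{equation}\label{closed}
\boxed{\;\Sh\doteq\frac{2\sigma}{l(l+1)}\left\{\re\left[e^{-i\Theta}e^Ae^B\Big(T_{AB}-\frac{3i\sigma b}{\kappa}\,e^CD_CT_{AB}\Big)\right]+O\!\left(M^2\sigma^2|\ln M\sigma|+\frac1{\sigma r_{\rm o}}\right)\right\},\;}
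\end{equation}
where $T_{AB}$ is evaluated in the direction of the observer.

The leading deformation $\epsilon\Sh$ is of order $\epsilon\sigma$, which is the strain at a distance $1/\sigma$ from the black hole. By Eq.~\eqref{near}, the perturbation at the photon sphere is only $O(\epsilon\sigma(M\sigma)^l)$. A calculation confined to the photon sphere therefore misses the dominant effect of a long wave, which is a shear acquired by the light on its way out. This leading term is the counterpart of the source term known in weak lensing by gravitational waves \cite{shear}.

The physical analogue of Eq.~\eqref{xan} is the axisymmetric polar wave $T_{AB}=[2D_AD_B+l(l+1)\Omega_{AB}]P_l$. Its incident strain amplitude is $\epsilon\sin^2\theta\,P_l''/r$, where primes on $P_l$ denote $d/d\cos\theta$. Here $T_2=\sin^2\theta\,P_l''\cos2\varphi$. Along a great circle $d\theta/d\psi=\cos\varphi$ and $d\varphi/d\psi=-\cot\theta\sin\varphi$, so $\partial_\psi T_2\doteq-\frac12\sin^3\theta\,P_l'''\cos3\varphi$. With the same remainder as before, Eq.~\eqref{closed} becomes
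\begin{equation}\label{axi}
\epsilon\Sh\doteq\frac{2\epsilon\sigma}{l(l+1)}\left[\sin^2\theta_{\rm o}\,P_l''\cos2\varphi\cos\Theta+\frac{9\sqrt3\,M\sigma}{2(l-1)(l+2)}\sin^3\theta_{\rm o}\,P_l'''\cos3\varphi\sin\Theta\right].
\end{equation}
The shadow is an oscillating ellipse, with a smaller triangular distortion a quarter of a period out of phase. To leading order its ellipticity $\mathcal E$, defined as one minus the ratio of the minor to the major axis, is
\begin{equation}\label{ell}
\mathcal E=\frac{4\sigma\sin^2\theta_{\rm o}}{l(l+1)}\left|\epsilon\,P_l''(\cos\theta_{\rm o})\cos\Theta\right| .
\end{equation}

The 2018 EHT observations of M87* give a ring ellipticity of $0.08^{+0.03}_{-0.02}$ \cite{Dahale}. As in Ref.~\cite{Pantig23}, we model the black hole as nonrotating and take the ring to trace the shadow. The accretion flow can account for the measured value, so we use it only as a ceiling and assume that the two contributions do not cancel. Adding twice the upper error gives $\mathcal E\le0.14$. For $\theta_{\rm o}=\pi/2$ and even $l$, the identity $P_l''(0)=-l(l+1)P_l(0)$ then yields
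\begin{equation}\label{bound}
|\epsilon\sigma\cos\Theta|\lesssim\frac{0.035}{|P_l(0)|}=0.07,\ 0.09,\ 0.11\qquad\text{for }l=2,\ 4,\ 6 .
\end{equation}
Other viewing directions and odd $l$ follow from Eq.~\eqref{ell}. The bound applies for $2\times10^{-11}\ll M\sigma\ll1$, where the wave frequency is $5.0\,M\sigma$ $\mu$Hz for a mass of $6.5\times10^9M_\odot$. Within this range it does not depend on the mass or distance of M87*. The phase appears because one epoch samples a slow wave at a single instant. Epochs at different phases would bound $|\epsilon|\sigma$ itself.

\section{Conclusion}\label{conc}

We have obtained the first-order displacement of the shadow edge for an arbitrary time-dependent perturbation of a subextremal Kerr black hole, and proved that the edge remains a Lipschitz curve at small amplitude. For a Schwarzschild black hole, the gauge-invariant information lies in the departure of the edge from a circle. The Xanthopoulos solution produces no such departure, because it is a change of coordinates. Every incident vacuum mode produces one, given by Eq.~\eqref{allfreq} and, for long waves, by Eq.~\eqref{closed}. The resulting constraint \eqref{bound} is numerically far weaker than the value $10^{-10}$ that it replaces, but it bounds the amplitude of a physical wave.

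The results have three limitations. The closed form requires $a=0$ and $M\sigma\ll1$. At $M\sigma=0.2$ one has $\sigma b\simeq1$ and should use Eq.~\eqref{allfreq}, which we have not evaluated numerically. The $O(\epsilon^2)$ remainder is controlled at fixed $r_{\rm o}$ and $\sigma$, and we have not shown it to be uniform in them, so Eq.~\eqref{bound} is a statement of linear response. Finally, the observed ring is only a proxy for the shadow edge.

Eq.~\eqref{main} can be applied as it stands to reconstructed Kerr quasinormal modes, to boson clouds, and to nonseparable stationary corrections of the Kerr metric. In each case it replaces the numerical search for the edge by one integral for each point of the critical curve.

\end{document}
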